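# The dimension group of a unimodular S-adic subshift, without recognizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Cecchi Bernales, Durand, Leroy, Perrin and Petite proved that the dimension group of a primitive unimodular proper S-adic subshift on $d$ letters is $\mathbb Z^d$, with the letter cylinders as a basis and the order given by the letter measures. We give a short proof from the definitions. It uses no recognizability, aperiodicity, Kakutani–Rokhlin partitions or Gottschalk–Hedlund theorem. The coboundaries it needs all come from one formula, the minimum of finitely many Birkhoff sums.

## 1. Introduction

### The theorem

Let $A$ be an alphabet with $d\ge2$ letters, and let $\tau_1,\tau_2,\ldots:A^*\to A^*$ be non-erasing morphisms. Put $\sigma_n=\tau_1\circ\cdots\circ\tau_n$. We call $\sigma_n(a)$ the **$n$-block of type $a$**. The *S-adic subshift* $X$ consists of the sequences in $A^{\mathbb Z}$ each of whose finite factors occurs in some block. The shift is $(Sx)_i=x_{i+1}$.

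The sequence $(\tau_n)$ is

- *primitive* if for every $n\ge0$ there is $m>n$ such that each word $\tau_{n+1}\cdots\tau_m(a)$ contains every letter;
- *proper* if, for each $n$, the words $\tau_n(a)$, $a\in A$, have a common first letter and a common last letter;
- *unimodular* if the incidence matrix of each $\tau_n$ has determinant $\pm1$.

The $(b,a)$ entry of the incidence matrix of a morphism counts the letters $b$ in the image of $a$. Let $P_n$ be the incidence matrix of $\sigma_n$. It is the product of those of $\tau_1,\dots,\tau_n$, so unimodularity gives $P_n\in GL_d(\mathbb Z)$.

Let
$$H=C(X,\mathbb Z)\big/\{h\circ S-h: h\in C(X,\mathbb Z)\},$$
and let $H^+$ be the set of classes $[f]$ of non-negative functions. The *dimension group* is $K^0(X,S)=(H,H^+,[1])$.

Let $\mathcal M$ be the set of $S$-invariant Borel probability measures on $X$. For $\mu\in\mathcal M$ put $\boldsymbol\mu=(\mu([a]))_{a\in A}$, where $[a]=\{x\in X:x_0=a\}$. For a row vector $\alpha\in\mathbb Z^A$ put
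$$\varphi_\alpha=\sum_{a\in A}\alpha_a\chi_{[a]}.$$
Thus $\varphi_\alpha(x)=\alpha_{x_0}$ and $\int\varphi_\alpha\,d\mu=\langle\alpha,\boldsymbol\mu\rangle$.

**Theorem** ([1, Theorems 4.1 and 4.5]). *Let $(\tau_n)$ be primitive, proper and unimodular. Then $\alpha\mapsto[\varphi_\alpha]$ is an isomorphism of ordered groups with unit*
$$\Big(\mathbb Z^A,\ \{\alpha:\langle\alpha,\boldsymbol\mu\rangle>0\text{ for all }\mu\in\mathcal M\}\cup\{0\},\ \mathbf 1\Big)\longrightarrow K^0(X,S),$$
*where $\mathbf 1=(1,\dots,1)$. In particular, every $f\in C(X,\mathbb Z)$ is cohomologous to an integer combination of the functions $\chi_{[a]}$, and their classes are rationally independent.*

### Previous proofs

The proof in [1] has five stages.

1. The subshift is shown to be aperiodic, using the Fine–Wilf theorem.
2. The recognizability theorem of Berthé, Steiner, Thuswaldner and Yassawi [2] then shows that every point splits into $n$-blocks in a unique way.
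3. This yields Kakutani–Rokhlin partitions, which generate the topology by an argument of Durand, Host and Skau [3].
4. The classes of the tower bases generate $H$, and are expressed through letter cylinders by inverting $P_n$.
5. The positive cone is identified using a Gottschalk–Hedlund type lemma of Host.

Béal, Perrin and Restivo [4] later gave a short proof of the recognizability result in stage 2, using elementary morphisms; see also [5]. Stages 3–5 can be replaced by the general direct-limit theory of Herman, Putnam and Skau [6], as developed for S-adic shifts in the book of Durand and Perrin [7] and in [8]. The simplest earlier proof I know combines [4] with one of these tower arguments. Recently, Berthé, Cecchi Bernales and Espinoza [9] proved the related fact that, under the same hypotheses, the abelianized return words generate $\mathbb Z^d$.

### What is new

The contribution is the proof. It removes stages 1–3, the towers of stage 4, and the lemma of stage 5. Its only outside ingredients are the compactness of $A^{\mathbb Z}$ and of its space of probability measures.

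Given $f$, we subtract a function $\varphi_\alpha$ so that the difference sums to zero over every $n$-block. The Birkhoff sums of the difference then have the same minimum in every long window, and this minimum is the required transfer function. The minimum is defined without reference to blocks, so it does not matter whether the splitting into blocks is unique. The same formula gives the positive cone.

Section 2 is the complete proof. Section 4 separately proves a non-primitive variant mentioned in [1], without the aperiodicity assumption made there.

**Credit.** The injectivity argument and the use of empirical measures are essentially those of [1], with the towers removed. The use of properness to fix the context of a block is standard [3]; in tiling theory it is Kellendonk's "forcing the border" [10]. Our minimum is a finite version of the infimum of Birkhoff sums familiar from proofs of the Gottschalk–Hedlund theorem [11]. Mercat [12, remark after Theorem 4.2] observed, for an eigenvalue criterion, that inverting a unimodular matrix can replace a recognizability hypothesis.

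## 2. Proof of the theorem

### Blocks

An **$n$-parsing** of $x\in X$ is any way of writing $x$ as a two-sided concatenation of $n$-blocks, each labelled with its type. The positions where the blocks begin are its **cuts**. Position $0$ need not be a cut.

**Lemma.**

(a) *For every $r$ there is $n$ such that the $n$-blocks have a common prefix and a common suffix of length $r$.*

(b) *For every $n$ there is $N$ such that every $x\in X$ has an $n$-parsing in which any $N$ consecutive positions contain a whole block of each type.*

*Proof.* (a) The least length $\ell_n$ of an $n$-block is non-decreasing in $n$. By primitivity, for each $n$ there is $m$ with $\ell_m\ge2\ell_n$. Hence $\ell_n\to\infty$, which also gives $X\neq\emptyset$ by compactness. By properness, all $(n+1)$-blocks begin with the same $n$-block and end with the same $n$-block.

(b) Choose $m>n$ as in the definition of primitivity, and let $x\in X$. For large $k$, the word $x_{[-k,k]}$ occurs in a block of level at least $m$, hence in a concatenation of $m$-blocks. Label each of its positions with the type of the $m$-block covering it and its offset in that block. There are finitely many labels, so along a subsequence of values of $k$ the label of each position stabilizes. The limit is an $m$-parsing of $x$.

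Now split each $m$-block into $n$-blocks; every type appears in each $m$-block. Take $N$ to be twice the greatest length of an $m$-block. Any $N$ consecutive positions then contain a whole $m$-block. ∎

Every $f\in C(X,\mathbb Z)$ depends only on $x_{[-r,r)}$ for some $r\ge1$. Call $n$ **adapted** to $f$ if, for such an $r$, the $n$-blocks have a common prefix $p$ and a common suffix $s$ of length $r$. An adapted $n$ exists by (a). In any $n$-parsing of any $x\in X$, every cut has $s$ on its left and $p$ on its right. So a block of type $a$ always lies in the context $s\,\sigma_n(a)\,p$. This has two consequences.

**(i)** The value $f(S^cx)$ is the same at all cuts $c$.

**(ii)** If a block occupies the positions $[c,c')$, the list $f(S^cx),\dots,f(S^{c'-1}x)$ depends only on the type of the block, and not on $x$, the parsing or $c$.

Call the sum of this list the *sum of $f$ over the block*. Counting letters shows that
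$$\text{the sum of $\varphi_\alpha$ over an $n$-block of type $a$ is }(\alpha P_n)_a.\tag{1}$$

### The minimum formula

For $f\in C(X,\mathbb Z)$, define the Birkhoff sums $f_k$, for all $k\in\mathbb Z$, by $f_0=0$ and $f_{k+1}-f_k=f\circ S^k$. They satisfy $f+f_k\circ S=f_{k+1}$. Hence, for any $N\ge1$, the function $h=\min(f_0,\dots,f_{N-1})\in C(X,\mathbb Z)$ satisfies
$$f+h\circ S-h=\min(f_1,\dots,f_N)-\min(f_0,\dots,f_{N-1}).\tag{2}$$
So $f$ is cohomologous to the right side of (2).

The map $\alpha\mapsto[\varphi_\alpha]$ is a homomorphism sending $\mathbf 1$ to $[1]$. We check that it is bijective and matches the positive cones.

### Injectivity

Suppose $\varphi_\alpha=h\circ S-h$. Take $n$ adapted to $h$, and parse some $x\in X$ as in (b). Sum the equation over a block $[c,c')$ of type $a$. By (1) and (i),
$$(\alpha P_n)_a=h(S^{c'}x)-h(S^cx)=0.$$
Every type occurs, so $\alpha P_n=0$, and therefore $\alpha=0$.

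### Surjectivity

Let $f\in C(X,\mathbb Z)$. Take $n$ adapted to $f$, and take $N$ from (b). Let $v_a$ be the sum of $f$ over an $n$-block of type $a$, and put
$$\alpha=vP_n^{-1}\in\mathbb Z^A,\qquad g=f-\varphi_\alpha.$$
Then $n$ is adapted to $g$, and by (1) the sum of $g$ over every $n$-block is zero.

Fix $x\in X$ and parse it as in (b). Since the block sums vanish, $k\mapsto g_k(x)$ has the same value at all cuts. By (ii), for this $x$ the value $g_k(x)$ is therefore determined by the type of the block containing $k$ and the offset of $k$ in that block. Any $N$ consecutive positions contain a whole block of each type, so
$$\{g_1(x),\dots,g_N(x)\}=\{g_k(x):k\in\mathbb Z\}=\{g_0(x),\dots,g_{N-1}(x)\}.$$
Thus the right side of (2), applied to $g$, vanishes at every $x$. Hence $[g]=0$, that is, $[f]=[\varphi_\alpha]$.

### The positive cone

The zero element belongs to both cones. Suppose that $\alpha\ne0$ and $[\varphi_\alpha]=[f]$ with $f\ge0$. By injectivity, $f$ is not identically zero. Take $n$ adapted to $f$, and take $N$ from (b). The sum of $f$ over blocks of some type is at least $1$, so $f_N\ge1$ everywhere. For every $\mu\in\mathcal M$,
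$$\langle\alpha,\boldsymbol\mu\rangle=\int f\,d\mu=\frac1N\int f_N\,d\mu>0.$$

Conversely, suppose that $f=\varphi_\alpha$ has positive integral for every $\mu\in\mathcal M$. We claim that $f_N>0$ everywhere for some $N\ge1$. Otherwise, choose points $x^{(N)}$ with $f_N(x^{(N)})\le0$, and let $\mu$ be a weak-* limit point of the measures
$$\mu_N=\frac1N\sum_{k=0}^{N-1}\delta_{S^kx^{(N)}}.$$
It is invariant, because $|\int(\psi\circ S-\psi)\,d\mu_N|\le2\|\psi\|_\infty/N$ for continuous $\psi$. It also satisfies $\int f\,d\mu\le0$, a contradiction.

For this $N$ we have $f_N>f_0$. Replacing $f_0$ by $f_N$ cannot lower a minimum, so the right side of (2) is non-negative. Hence $[f]\in H^+$. This completes the proof of the theorem. ∎

## 3. Remarks

**Aperiodicity is a consequence.** By part (b) of the Lemma, every block occurs in every point, so $X$ is minimal. If it had a periodic point, it would be a single finite orbit. Summation over that orbit would then give $H\cong\mathbb Z$, contradicting $H\cong\mathbb Z^d$. So $(X,S)$ is a minimal Cantor system.

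**Recognizability is not being reproved.** The argument that zero block sums force $[g]=0$ uses no assumption on the matrices. It applies, for instance, when every $\tau_n$ sends both $a$ and $b$ to $ab$. There $X$ is periodic, and for $n\ge2$ a point determines neither the types nor the cuts of its $n$-parsings.

**An example.** Let every $\tau_n$ be $a\mapsto aab$, $b\mapsto ab$, and let $f$ be the indicator of $\{x_0x_1=aa\}$. The level $n=2$ is adapted to $f$, and the $2$-blocks are $aabaabab$ and $aabab$. Hence
$$v=(2,1),\qquad P_2=\begin{pmatrix}5&3\\3&2\end{pmatrix},\qquad \alpha=vP_2^{-1}=(1,-1).$$
So $f$ is cohomologous to $\chi_{[a]}-\chi_{[b]}$.

## 4. Supplement: the non-primitive case

A remark after [1, Theorem 4.1] says that the group isomorphism remains true without primitivity, provided $\ell_n\to\infty$ and $X$ is aperiodic. This too can be proved without recognizability, and aperiodicity need not be assumed. Nothing in this section is needed for the theorem.

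**Proposition.** *If $(\tau_n)$ is proper and unimodular and $\ell_n\to\infty$, then $\alpha\mapsto[\varphi_\alpha]$ is a group isomorphism $\mathbb Z^A\to H$.*

*Proof.* Part (a) of the Lemma, the existence of parsings, (i), (ii) and (1) hold with the same proofs. The injectivity and surjectivity arguments therefore go through once we establish two claims.

*Claim 1: for all $n$ and $a$, some $n$-parsing of some point of $X$ contains a block of type $a$.*

Let $m>n$. An invertible matrix has no zero row, so $a$ occurs in some word $\tau_{n+1}\cdots\tau_m(b)$. Likewise, for every $q>m$, the letter $b$ occurs in some word $w=\tau_{m+1}\cdots\tau_q(b')$. For large $q$, the word $w$ is a concatenation of at least three images of letters under $\tau_{m+1}$. By properness, its first and last letters also occur in its interior. So $b$ occurs in the interior of $w$.

Thus the splitting of $\sigma_q(b')=\sigma_m(w)$ into $n$-blocks contains a block of type $a$ with at least $\ell_m$ letters on each side. Place this block at the origin, let $m\to\infty$, and pass to a subsequence as in the Lemma. This proves Claim 1.

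*Claim 2: if $n$ is adapted to $g$ and $g$ sums to zero over every $n$-block, then $[g]=0$.*

The longest common suffixes $s_m$ and prefixes $p_m$ of the $m$-blocks are nested and grow without bound. So the words $s_m.p_m$ converge to a two-sided sequence $z$. As $m\to\infty$, the points $S^cx$, with $c$ a cut of an $m$-parsing of $x\in X$, converge uniformly to $z$. Hence $z\in X$, and every forward orbit enters every neighbourhood of $z$.

The set $V=\{g_k(z):k\ge0\}$ is finite, because the block sums vanish. Write $V=\{g_0(z),\dots,g_K(z)\}$. Define clopen neighbourhoods of $z$ by
$$U_j=\{y\in X:g_k(y)=g_k(z)\text{ for }0\le k\le j\}.$$
Choose $m\ge n$ such that $S^cx\in U_K$ at all cuts of all $m$-parsings. Let $L$ be the greatest length of an $m$-block, and put $W=U_{K+L}$.

Fix $x\in X$ and an $m$-parsing of it. Since $m$-blocks split into $n$-blocks, $g_c(x)$ has one value $\gamma$ at all cuts $c$. Suppose $S^tx\in W$, and take a cut $c\in[t,t+L]$. Then
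$$\gamma+V=\{g_k(x):c\le k\le c+K\}\subseteq\{g_k(x):t\le k\le t+K+L\}=g_t(x)+V.$$
Comparing minima and maxima gives $g_t(x)=\gamma$.

Let $t(x)\ge0$ be the first entrance time of $x$ into $W$. It is locally constant, so $h(x)=g_{t(x)}(x)$ is continuous. Both $t(x)$ and $1+t(Sx)$ are times at which the orbit of $x$ lies in $W$. Therefore
$$g(x)+h(Sx)=g_{1+t(Sx)}(x)=\gamma=h(x),$$
and $[g]=0$. ∎

## References

1. V. Berthé, P. Cecchi Bernales, F. Durand, J. Leroy, D. Perrin, S. Petite, *On the dimension group of unimodular S-adic subshifts*, Monatsh. Math. 194 (2021); arXiv:1911.07700. Theorem numbers refer to the arXiv version.
2. V. Berthé, W. Steiner, J. Thuswaldner, R. Yassawi, *Recognizability for sequences of morphisms*, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1705.00167.
3. F. Durand, B. Host, C. Skau, *Substitutional dynamical systems, Bratteli diagrams and dimension groups*, Ergodic Theory Dynam. Systems 19 (1999), 953–993.
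4. M.-P. Béal, D. Perrin, A. Restivo, *Recognizability of morphisms*, arXiv:2110.10267.
5. M.-P. Béal, D. Perrin, A. Restivo, W. Steiner, *Recognizability in S-adic shifts*, arXiv:2302.06258.
6. R. Herman, I. Putnam, C. Skau, *Ordered Bratteli diagrams, dimension groups and topological dynamics*, Internat. J. Math. 3 (1992), 827–864.
7. F. Durand, D. Perrin, *Dimension Groups and Dynamical Systems*, Cambridge Studies in Advanced Mathematics 196, Cambridge University Press, 2022; arXiv:2007.15721.
8. F. Arbulú, F. Durand, *Dynamical properties of minimal Ferenczi subshifts*, Ergodic Theory Dynam. Systems (2023); arXiv:2207.14097.
9. V. Berthé, P. Cecchi Bernales, B. Espinoza, *Continuous eigenvalues of minimal subshifts via S-adic representations and coboundaries*, arXiv:2602.04833.
10. J. Kellendonk, *Noncommutative geometry of tilings and gap labelling*, Rev. Math. Phys. 7 (1995), 1133–1180.
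11. W. Gottschalk, G. Hedlund, *Topological Dynamics*, AMS Colloquium Publications 36, 1955.
12. P. Mercat, *Coboundaries and eigenvalues of morphic subshifts*, arXiv:2404.13656.
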